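\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Mov}{\overline{\operatorname{Mov}}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title[Symmetric Differentials on K3 Surfaces]
{Hilbert Squares of K3 Surfaces, Gaussian Maps,\\
and Twisted Symmetric Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the pseudoeffective cone of $\PP(\Omega^1_S)$
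for every projective $K3$ surface $S$ whose Hilbert square has no flop.
If $S$ has Picard number one and degree $2t$,
this means that $x^2-4ty^2=5$ has no integer solution,
and we obtain the pseudoeffective threshold of $\Omega^1_S$
for a set of degrees of density one.
In the remaining degrees we prove that the threshold
is strictly smaller than the Hilbert square predicts,
and we find its distance from $2/\sqrt t$ up to a bounded factor.
We also compute the corresponding cone for a very general Enriques surface.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section*{Introduction}

Let $S$ be a complex projective $K3$ surface,
with an ample class $H$ of degree $H^2=2t$.
The {\em pseudoeffective threshold} of its cotangent bundle is the number
\[
\alpha(S)=\inf\{\,k/m \;:\; m\geq 1,\;
H^0(S,\Sym^m\Omega^1_S\otimes\cO_S(kH))\neq 0\,\}.
\]
If $\Pic(S)=\ZZ H$, and $L$ is the tautological class on the threefold
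$E=\PP(\Omega^1_S)$,
then the pseudoeffective cone of $E$ is spanned by $H$ and $L+\alpha(S)H$.
S.~Kobayashi \cite{kobayashi} proved that $S$ has no symmetric differentials,
and N.~Nakayama \cite{nakayama} proved that in fact $\alpha(S)>0$.

The threefold $E$ is also the divisor of non-reduced subschemes
in the Hilbert square $X=S^{[2]}$,
and the cones of divisors of $X$ are known.
F.~Gounelas and J.~C.~Ottem \cite{GO}
introduced the idea of studying $E$ by restricting divisors from $X$.
This gives an upper bound for $\alpha(S)$, and leaves two questions.
What is the value of $\alpha(S)$?
For which degrees is it the value suggested by the Hilbert square?

Suppose that $\Pic(S)=\ZZ H$.
We answer the second question completely:
the two values agree if and only if the equation $x^2-4ty^2=5$
has no integer solution (Corollary \ref{iff}).
When it has none, and $t$ is not a square, we find
\[
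\alpha(S)=\frac{2b}{a},
\]
where $(a,b)$ is the least positive solution of $a^2-tb^2=1$
(Theorem \ref{threshold}).
Together with the known case of square $t$,
this answers the first question for a set of degrees of density one,
which includes all degrees divisible by $4$ or by $6$.
When the equation has a least positive solution $(c,d)$,
we do not obtain the exact value of $\alpha(S)$; we prove that
\[
\frac{1}{c^2}<1-\frac{t\,\alpha(S)^2}{4}\leq\frac{5}{c^2}.
\]

The method is not limited to Picard number one.
We determine the whole pseudoeffective cone of $E$
whenever $X$ has no flop (Theorem \ref{comparison}),
and under a simple condition on $\Pic(S)$ we list generators for it
(Theorem \ref{generators}).
This gives as well the pseudoeffective cone, of dimension eleven,
of the projectivized cotangent bundle of a very general Enriques surface.

The closest earlier results are in \cite{GO},
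where the Picard number is one.
Assuming that $x^2-4ty^2=5$ has no solution,
Gounelas and Ottem computed $\alpha(S)$ when $t$ is a square,
when $b$ is even, and when $t=3$.
Their proof for even $b$ uses the fact that
the second exceptional divisor of $X$
is then itself the projectivized cotangent bundle of a $K3$ surface,
and they point out that this fails in degree $16$.
They also showed that $\alpha(S)$ is asymptotic to $2/\sqrt t$.
F.~Anella and A.~H\"oring \cite{AH2} studied the very general surface
of degree two, and placed its threshold between $1.77$ and $1.8$,
whereas the Hilbert square suggests the value $2$.
In \cite{AH1} they treated very general non-projective $K3$ surfaces.

Our proof has two parts.
The restriction of sections from $X$ to $E$ is a higher Gaussian map of $S$.
We observe that M.~Verbitsky's vanishing theorem \cite{verbitsky}
makes this map surjective as soon as its order is large enough,
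with no information needed on the other exceptional divisors of $X$.
If $X$ has no flop, the range so obtained is exactly the one required.
This is done in Section \ref{extending},
after some preliminaries in Section \ref{square}.

In Section \ref{flop} we show that a flop has the opposite effect.
We blow up the curve in which $E$ meets the flopping locus,
as was done in degree two in \cite{AH2},
and produce sections by Riemann--Roch.
The second cohomology is controlled by a nef class on the flopped variety,
and an arithmetic estimate shows that a suitable class exists
in every degree in which there is a flop.
The applications are collected in Section \ref{applications}.

\section{The Hilbert Square and its Exceptional Divisor}
\label{square}

\subsection{Divisor Classes and Gaussian Maps}

Let $S$ be any complex projective $K3$ surface.
Let $\pi:E\to S$ be the bundle of one-dimensional quotients of $\Omega^1_S$,
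with tautological class $L$.
We use the same letter for a class $A\in\NS(S)_{\RR}$ and its pullback to $E$.
Since $c_1(S)=0$ and $c_2(S)=24$, we have
\begin{equation}
\label{cube}
(L+A)^3=3A^2-24.
\end{equation}

Let $X=S^{[2]}$.
The exceptional divisor of the Hilbert--Chow morphism is isomorphic to $E$,
and we write its class as $2\delta$.
A class $A$ on $S$ induces a class $\tilde A$ on $X$,
which is nef if $A$ is nef.
We have $\Pic(X)=\Pic(S)\oplus\ZZ\delta$,
and the Beauville--Bogomolov form is
\[
q(\tilde A-u\delta)=A^2-2u^2.
\]
Restriction to $E$ is given by
\[
\tilde A|_E=2A,\qquad \delta|_E=-L
\]
(see \cite[Section 2]{GO}),
so it is an isomorphism from $\NS(X)_{\RR}$ to $\NS(E)_{\RR}$.
We set
\[
M_A=\tfrac12\tilde A-\delta,\qquad\text{so that}\qquad M_A|_E=L+A.
\]

For $F\in\Pic(S)$ and $m\geq 0$, restriction of sections is a map
\[
\phi_{F,m}:H^0(X,\tilde F-m\delta)\to
H^0(E,mL+2F)=H^0(S,\Sym^m\Omega^1_S\otimes\cO_S(2F)).
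\]
Its source consists of the sections of $F\boxtimes F$ on $S\times S$
which have parity $(-1)^m$ and vanish to order at least $m$ on the diagonal.
Thus $\phi_{F,m}$ is the $m$-th Gaussian map of $F$,
in the sense of J.~Wahl \cite{wahl}.
The Hilbert square was used to study these maps in \cite{riosortiz}.

\subsection{The Cones of the Hilbert Square}

We now state the known results which we will use.
Let $\mathcal P\subset\NS(X)_{\RR}$ be the closed positive cone of $q$,
and let $\Nef(X)$, $\Mov(X)$ and $\Eff(X)$
be the nef, closed movable, and pseudoeffective cones.
Duals of cones are taken with respect to $q$.

A {\em root} is a class $\rho\in\Pic(X)$ with $q(\rho)=-2$.
A {\em flopping class} is a class of square $-10$
and of divisibility two in $H^2(X,\ZZ)$.
Explicitly, the flopping classes are
\begin{equation}
\label{floppingclass}
2\tilde F-x\delta,\qquad F\in\Pic(S),\quad x\in\ZZ,\quad x^2=2F^2+5.
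\end{equation}

\begin{theorem}[\cite{markman}, \cite{HT}, {\cite[Section 12]{BM}}, \cite{boucksom}]
\label{cones}
\leavevmode
\begin{itemize}
\item[(a)] Every root is either positive or negative on the ample cone.
The cone $\Mov(X)$ consists of the classes in $\mathcal P$
which are non-negative on all the positive roots.
\item[(b)] The hyperplanes orthogonal to the flopping classes
divide the interior of $\Mov(X)$ into chambers.
These are the ample cones of the hyperk\"ahler birational models of $X$.
\item[(c)] The cone $\Eff(X)$ is dual to $\Mov(X)$,
and $q(D,D')\geq 0$ for distinct prime divisors $D$ and $D'$.
\end{itemize}
\end{theorem}

We say that $X$ {\em has no flop} if $\Nef(X)=\Mov(X)$.

Suppose that $\Pic(S)=\ZZ H$, with $H$ ample and $H^2=2t$.
We then write $h=\tilde H$ and $M_\alpha=M_{\alpha H}$.
The flopping classes correspond to the integer solutions of
\begin{equation}
\label{pell5}
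x^2-4ty^2=5.
\end{equation}
If there are any, $(c,d)$ will denote the least positive one.
If $t$ is not a square,
$(a,b)$ will denote the least positive solution of $a^2-tb^2=1$.

\begin{theorem}[{\cite[Proposition 13.1 and Lemma 13.3]{BM}}]
\label{rankone}
Suppose that $\Pic(S)=\ZZ H$.
Then $\Mov(X)$ is spanned by $h$ and $h-\sqrt t\,\delta$ if $t$ is a square,
and by $h$ and $ah-tb\delta$ if it is not.
If \eqref{pell5} has no solution, then $X$ has no flop.
Otherwise $\Nef(X)$ is the strictly smaller cone
spanned by $h$ and $ch-2td\delta$.
\end{theorem}

By duality, $\Eff(X)$ is spanned by $\delta$ and $M_{\alpha_0}$, where
\begin{equation}
\label{alpha0}
\alpha_0=\begin{cases}
\dfrac{2}{\sqrt t} & \text{if $t$ is a square,}\\[2ex]
\dfrac{2b}{a}=\dfrac{2}{\sqrt t}\sqrt{1-\dfrac1{a^2}} & \text{otherwise.}
\end{cases}
\end{equation}
This is the value of the threshold suggested by the Hilbert square.

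Finally we need the following part of Verbitsky's vanishing theorem.

\begin{theorem}[\cite{verbitsky}]
\label{vanishing}
Let $M$ be a line bundle on an irreducible holomorphic symplectic manifold
of dimension $2n$.
If $q(M,\omega)<0$ for some K\"ahler class $\omega$,
then $H^i(M)=0$ for all $i<n$.
\end{theorem}

\section{Extending Symmetric Differentials to the Hilbert Square}
\label{extending}

\subsection{The Comparison of the Two Cones}

Throughout this section the Picard number of $S$ is arbitrary.
Our first goal is the following.

\begin{theorem}
\label{comparison}
Let $S$ be a projective $K3$ surface, and let $A\in\NS(S)_{\RR}$.
Each of the following conditions implies the next.
\begin{itemize}
\item[(a)] $M_A$ is pseudoeffective on $X$.
\item[(b)] $L+A$ is pseudoeffective on $E$.
\item[(c)] $q(M_A,N)\geq 0$ for every nef class $N$ on $X$.
\end{itemize}
If $X$ has no flop, the three conditions are equivalent.
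\end{theorem}

The essential point is a surjectivity statement for the Gaussian maps.

\begin{lemma}
\label{gaussian}
Let $F\in\Pic(S)$, let $m\geq 0$, and set $M=\tilde F-m\delta$.
Let $N$ be a nef class on $X$.
\begin{itemize}
\item[(a)] If $q(M-2\delta,N)<0$, then $\phi_{F,m}$ is surjective.
\item[(b)] If $q(M,N)<0$, then $H^0(E,mL+2F)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since the inequalities are strict, we may perturb $N$ and assume it ample.
Consider the exact sequence
\[
H^0(X,M)\to H^0(E,M|_E)\to H^1(X,M-2\delta).
\]
As $X$ has dimension four,
Theorem \ref{vanishing} shows that the last group is zero in case (a).
In case (b) it shows that the first group is zero.
Moreover $q(2\delta,N)\geq 0$, because $2\delta$ is effective;
so (a) applies, and the middle group is zero too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Fix an ample class $H$ on $S$.
For $\lambda\gg0$ the classes $M_{A+\lambda H}$ and $L+A+\lambda H$ are ample.
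Hence if $M_A$ (respectively $L+A$) is pseudoeffective,
then $M_{A+\epsilon H}$ (respectively $L+A+\epsilon H$)
is big for all $\epsilon>0$.
Bigness is an open condition, while (b) and (c) are closed conditions on $A$.
In proving either implication we may therefore assume that $A$ is rational
and that the class in the hypothesis is big.

Assume (a), and choose $m>0$ such that $mM_A$ is the class
of an effective divisor.
For a general point $p\in S$, restrict this divisor
to the surface of subschemes containing $p$,
which is the blowup of $S$ at $p$, and push it forward to $S$.
This shows that $mA/2$ is effective.
Now write the divisor as $D+kE$, where $k\geq 0$
and $D$ is effective and does not contain $E$.
Then $D|_E$ is effective of class $(m+2k)L+mA$, and so
\[
(m+2k)(L+A)=D|_E+2kA
\]
is pseudoeffective. This proves (b).

Assume (b), and choose $m>0$ such that $F=mA/2$ is integral
and $H^0(E,mL+2F)\neq0$.
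Since $\tilde F-m\delta=mM_A$, Lemma \ref{gaussian}(b) gives (c).

Finally, if $X$ has no flop, (c) implies (a) by Theorem \ref{cones}(c).
\end{proof}

\subsection{Generators for the Pseudoeffective Cone}

When there are no flopping classes at all,
the answer can be stated without reference to $X$.

\begin{theorem}
\label{generators}
Let $S$ be a projective $K3$ surface such that $2F^2+5$
is not a square for any $F\in\Pic(S)$.
Then the pseudoeffective cone of $\PP(\Omega^1_S)$
is the closed convex cone generated by
\begin{itemize}
\item[(i)] the classes $L+A$, where $A\in\NS(S)_{\RR}$ is nef
and $A^2\geq 8$, and
\item[(ii)] the classes $sL+2F$, where $s$ is a positive integer
and $F\in\Pic(S)$ is a nonzero nef class with $F^2=2s^2-2$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{floppingclass} and Theorem \ref{cones}(b), $X$ has no flop.
The hypothesis also excludes $F^2=-2$.
Hence the nef and pseudoeffective cones of $S$
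both equal its closed positive cone.

Let $\mathcal C\subset\NS(X)_{\RR}$ be the closed convex cone
generated by the classes $M_A$ and $\tilde F-s\delta$,
with $A$ as in (i) and $(s,F)$ as in (ii).
We must show that $\mathcal C$ restricts to $\Eff(E)$.
Since $\mathcal C$ is closed, it contains $\tilde A$ for every nef $A$.

We claim that $\Eff(X)$ is the closure of $\mathcal C+\RR_{\geq0}\delta$.
By Theorem \ref{cones}(a) and (c), and since $\mathcal P$ is self-dual,
$\Eff(X)$ is the closed convex cone
generated by $\mathcal P$ and the positive roots.
The classes in $\mathcal P$ are the $\frac12\tilde A-u\delta$
with $A$ nef and $A^2\geq 8u^2$.
For $u>0$ these are the positive multiples of the generators $M_A$,
and for $u\leq0$ they lie in $\mathcal C+\RR_{\geq0}\delta$.
A root other than $\pm\delta$ has the form $\tilde F-s\delta$,
with $F\neq0$, $s\neq 0$ and $F^2=2s^2-2\geq0$.
Pairing it with $\tilde H$, for $H$ ample,
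we see that it is positive exactly when $F$ is nef.
For $s>0$ these positive roots are the remaining generators of $\mathcal C$,
and for $s<0$ they lie in $\mathcal C+\RR_{\geq0}\delta$.
As $\delta$ is a positive root, the claim follows.

Suppose that $M_A=\Psi+k\delta$, with $\Psi\in\mathcal C$ and $k\geq0$.
Then $A$ is nef, and
\[
(1+k)M_A=\Psi+\tfrac k2\tilde A\in\mathcal C.
\]
Passing to limits, we conclude that $M_A$ is pseudoeffective
if and only if it lies in $\mathcal C$.
By Theorem \ref{comparison},
the cones $\mathcal C|_E$ and $\Eff(E)$
therefore contain the same classes $uL+A$ with $u>0$.
Both cones lie in the half-space $u\geq 0$,
and each is the closure of its part with $u>0$. Hence they are equal.
\end{proof}

For example, the classes (ii) with $s=1$ come from the elliptic pencils on $S$:
if $F$ is the fiber of such a pencil,
then $\cO_S(-2F)$ is a subsheaf of $\Omega^1_S$.

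\section{The Symmetric Differentials Produced by a Flop}
\label{flop}

We now assume that $\Pic(S)=\ZZ H$ and that \eqref{pell5} has a solution.
This section is devoted to the following bound.

\begin{theorem}
\label{flopbound}
With these assumptions,
\[
\alpha(S)<\frac{2}{\sqrt t}\sqrt{1-\frac1{c^2}}<\alpha_0.
\]
\end{theorem}

Note that either $t=1$ and $(c,d)=(3,1)$,
or else $t\geq5$ and $t$ is not a square.
Indeed, if $t$ is a square, factoring the left side of \eqref{pell5}
gives $t=1$;
and $t=2,3$ are excluded by congruences modulo $8$ and $3$.
We set
\[
\gamma=2d\sqrt t=\sqrt{c^2-5}.
\]

\subsection{The Flopping Planes and the Blowup of $E$}

The class $ch-2td\delta$ is nef, and lies in the interior of $\Mov(X)$,
so it defines a small contraction of $X$.
By \cite{WW}, the exceptional locus of such a contraction
is a disjoint union $P$ of Lagrangian planes,
and its flop $X'$ is the Mukai flop along $P$.
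Let $p\geq1$ be the number of planes; its value will not matter.
The closure of the chamber of $\Mov(X)$ adjacent to $\Nef(X)$ is $\Nef(X')$.
It is spanned by $ch-2td\delta$ and by a class $M_{\alpha_1}$,
where $\alpha_1$ is rational and
\[
2/\sqrt t\leq\alpha_1<c/(td).
\]

By \cite{HT}, the class $\ell$ of a line in a Lagrangian plane of $X$
has $q(\ell)=-5/2$, when curves are identified with rational divisor classes
by means of $q$.
Here $\ell$ is orthogonal to $ch-2td\delta$ and non-negative on $h$,
so $\ell=dh-\frac c2\delta$.
Thus
\[
h\cdot\ell=2td,\qquad E\cdot\ell=2c,\qquad M_\alpha\cdot\ell=-n(\alpha),
\quad\text{where } n(\alpha)=c-td\alpha.
\]
We write $n_1=n(\alpha_1)$, which is positive.

None of the planes lies in $E$.
Otherwise, since $h\cdot\ell>0$,
the projection $\pi$ would map a plane finitely onto $S$,
and this is impossible because $S$ carries a nonzero $2$-form.
Therefore $\Gamma=E\cap P$ consists of a curve of degree $2c$ in each plane.
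We do not need $\Gamma$ to be smooth, or even reduced.

Let $\sigma:\hat X\to X$ be the blowup of $P$,
with exceptional divisor $\hat G$.
The map $\sigma':\hat X\to X'$ contracts $\hat G$ along its other ruling,
and for a class $M$ on $X$ with transform $M'$ on $X'$ we have
$\sigma'^*M'=\sigma^*M+(M\cdot\ell)\hat G$.

Set $\hat E=\sigma^*E$.
Since $E$ contains none of the planes, $\hat E$ is a prime divisor,
and so it is an integral projective threefold, birational to $E$.
The restriction $G$ of $\hat G$ to $\hat E$ is an effective Cartier divisor,
and is a $\PP^1$-bundle over $\Gamma$.
Restricting $\sigma'^*M'_{\alpha_1}$, we find that
\begin{equation}
\label{nefclass}
\Lambda_1=L+\alpha_1H-n_1G\quad\text{is nef on }\hat E.
\end{equation}

\begin{lemma}
\label{intersection}
On $\hat E$ one has
\[
(L+\alpha H-jG)^3=6t\alpha^2-24+6pc\,j^2\,(n(\alpha)-j).
\]
\end{lemma}

\begin{proof}
Each component of $\hat G$ is the flag variety of a plane.
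Let $\xi$ and $\xi'$ be the pullbacks of the line classes
of the plane and of its dual, so that
$\xi^3=0$ and $\xi^2\xi'=\xi\xi'^2=1$.
The classes $\hat G$, $\hat E$ and $\sigma^*M_\alpha$
restrict to $-\xi-\xi'$, $2c\xi$ and $-n(\alpha)\xi$ respectively.
Hence on $\hat E$
\[
(L+\alpha H)^2G=0,\qquad (L+\alpha H)G^2=2pc\,n(\alpha),\qquad G^3=6pc.
\]
The formula now follows from \eqref{cube}.
\end{proof}

\subsection{A Criterion for Bigness}

A class with positive cube need not be big, because of its second cohomology.
In the following range this difficulty does not arise.

\begin{proposition}
\label{big}
Let $\alpha$ and $j$ be rational numbers with
$0<\alpha<\alpha_1$ and $0<j\leq n_1\alpha/\alpha_1$.
If $(L+\alpha H-jG)^3>0$, then $L+\alpha H$ is big on $E$.
\end{proposition}

\begin{proof}
Set $\Lambda=L+\alpha H-jG$.
The bundle $\Omega^1_S$ is stable of degree zero.
By the Mehta--Ramanathan theorem there is a smooth curve $C\in|kH|$,
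for some $k>0$, on which it is semistable, and hence nef
\cite[Section 6.4]{lazarsfeld}.
Let $B\subset\hat E$ be the preimage of $C$.
It is an effective Cartier divisor of class $kH$, and $L|_B$ is nef.

Put $\lambda=j/n_1$, so that $0<\lambda\leq\alpha/\alpha_1<1$.
We have
\[
L+\beta H-jG=\lambda\Lambda_1+(1-\lambda)L+(\beta-\lambda\alpha_1)H.
\]
By \eqref{nefclass}, it follows that
\begin{equation}
\label{nefonB}
(L+\beta H-jG)|_B\ \text{ is nef for all }\beta\geq\alpha.
\end{equation}

Fujita's vanishing theorem holds on any projective scheme
\cite[Theorem 1.4.35]{lazarsfeld}.
It provides a very ample divisor $R$ on $\hat E$
such that the sum of $R$ and any nef line bundle on $\hat E$
has no higher cohomology,
and such that the same is true on $B$ for $R|_B$.
Let $m$ be a positive integer for which
$m\alpha/k$, $m\alpha_1/k$, $mj$ and $mn_1$ are integers.
We claim that
\begin{equation}
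\label{h2}
H^2(\hat E,R+m\Lambda)=0.
\end{equation}
We start from $H^2(\hat E,R+m\Lambda_1)=0$, and proceed in two steps.

First we add copies of $G$.
For $1\leq i\leq m(n_1-j)$ we have the exact sequence
\begin{multline*}
H^2(\hat E,R+m\Lambda_1+(i-1)G)\to H^2(\hat E,R+m\Lambda_1+iG)\\
\to H^2(G,(R+m\Lambda_1+iG)|_G).
\end{multline*}
On a fiber of $G\to\Gamma$ the classes $L$ and $H$ have degree zero,
and $G$ has degree $-1$.
The line bundle in the last term therefore has degree
greater than $mn_1-i\geq0$ on each fiber.
Its first direct image on $\Gamma$ is zero,
and as $\Gamma$ is a curve, the last term is zero.
By induction on $i$,
\[
H^2(\hat E,R+m(L+\alpha_1H-jG))=0.
\]

Next we subtract copies of $B$.
Write $R_\beta=R+m(L+\beta H-jG)$,
where $\beta$ decreases from $\alpha_1$ to $\alpha$ in steps of $k/m$.
In the exact sequence
\[
H^1(B,R_\beta|_B)\to H^2(\hat E,R_{\beta-k/m})\to H^2(\hat E,R_\beta)
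\]
the first term is zero, by \eqref{nefonB} and the choice of $R$.
A second induction proves \eqref{h2}.

By \eqref{h2} and asymptotic Riemann--Roch,
\[
h^0(\hat E,R+m\Lambda)\geq\chi(\hat E,R+m\Lambda)
=\tfrac16\Lambda^3m^3+O(m^2).
\]
Removing the fixed divisor $R$ changes $h^0$ by $O(m^2)$, so $\Lambda$ is big.
Hence $L+\alpha H=\Lambda+jG$ is big on $\hat E$.
Since $\hat E\to E$ is birational, it is big on $E$
\cite[Proposition 2.2.43]{lazarsfeld}.
\end{proof}

\subsection{The Width of the Second Chamber}

To apply the Proposition we must know that $n_1$ is not too small;
in other words, the next wall must not be too close to the flopping wall.

\begin{lemma}
\label{width}
Let $r_1=\alpha_1\sqrt t/2$. Then
\begin{itemize}
\item[(a)] $n_1/r_1>2/\sqrt{c^2-1}$, and
\item[(b)] $a>c$ if $t>1$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $n_1=c-\gamma r_1$.
If $t=1$, the only positive solution of \eqref{pell5} is $(3,1)$,
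so that $\Nef(X')$ extends to the ray $h-\delta$.
Then $r_1=n_1=1$, and (a) holds.

Now let $t\geq5$.
By Theorems \ref{cones} and \ref{rankone},
any wall of $\Mov(X)$ lying beyond the flopping wall,
including the boundary ray,
is orthogonal to a flopping class or to twice a root.
So it is orthogonal to a class $2yh-x\delta$,
where $x$ and $y$ are positive integers and
\[
x^2-4ty^2=e,\qquad e\in\{4,5\}.
\]
Put $\gamma'=2y\sqrt t$.
The wall is spanned by $M_\alpha$ with $\alpha\sqrt t/2=x/\gamma'$,
and since it lies beyond the flopping wall, $x/\gamma'<c/\gamma$.
Define the positive numbers
\[
u=cx-\gamma\gamma',\qquad w=c\gamma'-\gamma x=2\sqrt t\,(cy-dx).
\]
As $cy-dx$ is an integer, $w^2\geq4t\geq20$.
From $c^2-\gamma^2=5$ and $x^2-\gamma'^2=e$ we obtain
\begin{equation}
\label{identities}
u^2=w^2+5e,\qquad 5x=cu+\gamma w.
\end{equation}

For (a), take the wall spanned by $M_{\alpha_1}$, so that $n_1/r_1=w/x$.
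We have $u^2\leq w^2+25\leq\frac94w^2$.
By \eqref{identities} and the concavity of the square root,
\[
x\leq\frac w2\cdot\frac{3c+2\gamma}{5}
\leq\frac w2\sqrt{\frac{3c^2+2\gamma^2}{5}}
=\frac w2\sqrt{c^2-2},
\]
which proves (a).

For (b), take the boundary ray of $\Mov(X)$,
for which $(x,y)=(2a,b)$ and $e=4$.
Then $u^2\geq40$.
Also $\gamma^2\geq20$, so that $c^2=\gamma^2+5\leq\frac54\gamma^2$
and $\gamma w\geq4c$.
Now \eqref{identities} gives $10a\geq(\sqrt{40}+4)c>10c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flopbound}]
The second inequality follows from \eqref{alpha0} and Lemma \ref{width}(b).
For the first, set
\[
r_*=\frac{\sqrt{c^2-1}}{c},\qquad
\alpha_*=\frac{2r_*}{\sqrt t},\qquad j=\frac2c.
\]
Then $0<\alpha_*<2/\sqrt t\leq\alpha_1$,
and by Lemma \ref{width}(a),
\[
n_1\alpha_*/\alpha_1=r_*n_1/r_1>j.
\]
Since $(c^2-5)(c^2-1)<(c^2-3)^2$, we also have
\[
c\,n(\alpha_*)=c^2-\sqrt{(c^2-5)(c^2-1)}>3.
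\]
Lemma \ref{intersection} therefore gives
\[
(L+\alpha_*H-jG)^3=\frac{24}{c^2}\Bigl(p\,\bigl(c\,n(\alpha_*)-2\bigr)-1\Bigr)>0.
\]
All of these inequalities are strict,
so they persist when $\alpha_*$ is replaced
by a slightly smaller rational number $\alpha$.
By Proposition \ref{big} the class $L+\alpha H$ is big,
and hence $\alpha(S)\leq\alpha<\alpha_*$.
\end{proof}

\section{Applications to $K3$ Surfaces and Enriques Surfaces}
\label{applications}

\subsection{The Threshold in Picard Number One}

We can now assemble the results announced in the Introduction.

\begin{theorem}
\label{threshold}
Let $S$ be a $K3$ surface with $\Pic(S)=\ZZ H$,
where $H$ is ample and $H^2=2t$.
\begin{itemize}
\item[(a)] If $x^2-4ty^2=5$ has no integer solution,
then $\alpha(S)=2/\sqrt t$ when $t$ is a square,
and $\alpha(S)=2b/a$ when it is not.
\item[(b)] If it has a least positive solution $(c,d)$, then
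\[
\frac{4d}{c}=\frac2{\sqrt t}\sqrt{1-\frac5{c^2}}
\;\leq\;\alpha(S)\;<\;\frac2{\sqrt t}\sqrt{1-\frac1{c^2}}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
In case (a), $X$ has no flop,
so Theorem \ref{comparison} gives $\alpha(S)=\alpha_0$.
In case (b), apply Theorem \ref{comparison}
with the nef class $N=ch-2td\delta$.
Since $q(M_\alpha,N)=t(c\alpha-4d)$, we obtain the lower bound.
The upper bound is Theorem \ref{flopbound}.
\end{proof}

Combining part (a) with Theorem \ref{flopbound}, we have the following.

\begin{corollary}
\label{iff}
Suppose that $\Pic(S)=\ZZ H$.
The extremal ray of $\Eff(S^{[2]})$ other than $\delta$
restricts to an extremal ray of $\Eff(\PP(\Omega^1_S))$
if and only if $x^2-4ty^2=5$ has no integer solution.
If there is a solution, the restriction is big.
\end{corollary}

Case (a) of the Theorem is by far the more common.
Equation \eqref{pell5} has no solution
if $t$ has a prime factor congruent to $\pm2$ modulo $5$:
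for the prime $2$ one works modulo $8$,
and for an odd prime one uses quadratic reciprocity.
The sum of the reciprocals of these primes diverges,
so the integers with no such factor have density zero.

There are infinitely many degrees in case (a) with $b$ odd;
for instance $b=1$ if $t=a^2-1$, and this $t$ is even when $a$ is odd.
Table One lists the first degrees which are not covered by \cite{GO}.

\begin{center}
\begin{tabular}{||c|c|c||c|c|c||}
\multicolumn{6}{c}{Table One}\\ \hline
degree & $(a,b)$ & $\alpha(S)$ & degree & $(a,b)$ & $\alpha(S)$\\ \hline
14 & $(8,3)$  & $3/4$  & 48 & $(5,1)$  & $2/5$\\ \hline
16 & $(3,1)$  & $2/3$  & 54 & $(26,5)$ & $5/13$\\ \hline
30 & $(4,1)$  & $1/2$  & 64 & $(17,3)$ & $6/17$\\ \hline
46 & $(24,5)$ & $5/12$ & 70 & $(6,1)$  & $1/3$\\ \hline
\end{tabular}
\end{center}

\medskip
We can also say what happens at the threshold itself.

\begin{proposition}
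\label{unique}
In case (a) of Theorem \ref{threshold}, suppose that $t$ is not a square.
If $m$ and $k$ are positive integers with $k/m=2b/a$, then
\[
\dim H^0(S,\Sym^m\Omega^1_S\otimes\cO_S(kH))\leq1,
\]
with equality when $m$ is sufficiently divisible.
\end{proposition}

\begin{proof}
Multiplying by a nonzero section if there is one,
we may assume that $k$ is even.
Let $M=\frac k2h-m\delta$ and $N=ah-tb\delta$.
Then $N$ is nef, $q(M,N)=0$, and $q(2\delta,N)=4tb>0$.
By Lemma \ref{gaussian}(a), every section of $M|_E$ extends to $X$.

The class $M$ spans an extremal ray of $\Eff(X)$,
so every component of a divisor in $|M|$ has its class on that ray.
Since $q(M)<0$, Theorem \ref{cones}(c) shows that
the ray contains the class of at most one prime divisor.
Hence $h^0(X,M)\leq1$.
There is in fact such a prime divisor,
namely the exceptional divisor of the contraction defined by $N$
(see \cite[Section 2]{GO}).
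It is different from $E$,
and its restriction to $E$ gives the last assertion.
\end{proof}

Finally, since $a^2\geq t+1$ and $c^2\geq4t+5$,
Theorem \ref{threshold} gives $\alpha(S)\geq4/\sqrt{4t+5}$ in all cases.
This is a vanishing statement which does not involve Pell's equation.

\begin{corollary}
Suppose that $\Pic(S)=\ZZ H$, with $H$ ample and $H^2=2t$.
If $m\geq1$ and $k<4m/\sqrt{4t+5}$,
then $H^0(S,\Sym^m\Omega^1_S\otimes\cO_S(kH))=0$.
\end{corollary}

\subsection{Enriques Surfaces}

The hypothesis of Theorem \ref{generators} holds
whenever all self-intersection numbers on $S$ are divisible by $4$,
since $5$ is not a square modulo $8$.
This includes the $K3$ cover of a very general Enriques surface.

\begin{theorem}
\label{enriques}
Let $Y$ be an Enriques surface whose $K3$ cover has Picard number ten.
Then the pseudoeffective cone of $\PP(\Omega^1_Y)$
is the closed convex cone generated by
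\begin{itemize}
\item[(i)] the classes $L+A$, where $A\in\NS(Y)_{\RR}$ is nef
and $A^2\geq4$, and
\item[(ii)] the classes $sL+2F$, where $s$ is a positive integer
and $F\in\Pic(Y)$ is nef, is not numerically trivial, and has $F^2=s^2-1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $f:S\to Y$ be the $K3$ cover.
Then $\Pic(S)=f^*\Pic(Y)$, and $(f^*F)^2=2F^2$ is divisible by $4$,
so Theorem \ref{generators} applies to $S$.
The induced map $\PP(\Omega^1_S)\to\PP(\Omega^1_Y)$ is an \'etale double cover.
It preserves the tautological class,
and identifies the real N\'eron--Severi spaces.
A class is pseudoeffective if and only if
its pullback by a finite surjective map is pseudoeffective,
and the Theorem follows.
\end{proof}

We end with the question which remains in Picard number one:
what is the exact value of $\alpha(S)$ when \eqref{pell5} has a solution?
For fixed $\alpha$ and $j\geq 0$, the cube in Lemma \ref{intersection}
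is largest at $j=\frac23n(\alpha)$, where it equals
\[
6t\alpha^2-24+\tfrac89\,pc\,(c-td\alpha)^3.
\]
Is $\alpha(S)$ a root of this polynomial?
We do not know, even in degree two.

\end{document}
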